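\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bH}{\mathbf H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbK}{\mathbb K}
\newcommand{\eps}{\varepsilon}
\newcommand{\noi}{\noindent}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}
\newcommand{\finstep}{\hfill$\square$\smallskip}

\begin{document}

\title{\textbf{The optimal rate of strong approximation\\ for random walks on Sierpi\'nski gaskets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
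\maketitle

\begin{abstract}
We study couplings of the simple random walk on the $d$-dimensional Sierpi\'nski gasket graph, $d\geq 2$, with Brownian motion on the gasket. We prove that the smallest uniform error that can be achieved up to time $n$, with a prescribed probability, is of order $n^{1/(5d_w)}$, where $d_w=\log(d+3)/\log 2$ is the walk dimension. There is no logarithmic correction. In particular, the theorem of Koml\'os, Major \& Tusn\'ady (1975) does not extend to these spaces, and the embedding of Barlow \& Perkins (1988), whose exponent is $1/(2d_w)$, is not optimal. The lower bound comes from the homotopy classes of the paths. The upper bound rests on a coupling of two renewal sequences that keeps their counting functions within a bounded distance. As an application, we show that the Prokhorov distance in the invariance principle on the gasket has exact order $n^{-4/(5d_w+2)}$.

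\medskip
\noi\textbf{Keywords} Anomalous diffusion; Branching process; Coupling; Invariance principle; Prokhorov distance; Renewal process; Sierpi\'nski gasket; Strong approximation
\end{abstract}

\section{Introduction}

A strong approximation theorem places a random walk and its scaling limit on one probability space so that their paths stay close. For $n$ steps of the simple random walk on $\mathbb Z$, the Skorokhod embedding gives an error $n^{1/4}$ up to logarithmic factors (Strassen \cite{St67}). Koml\'os, Major \& Tusn\'ady \cite{KMT} (KMT for short) reduced the error to $O(\log n)$, which cannot be improved (B\'artfai \cite{Bar}). We refer to Zaitsev \cite{Za} for walks in $\bbR^d$ and to Berkes, Liu \& Wu \cite{BLW} for dependent steps. For the walk on a supercritical percolation cluster, Gu, Su \& Xu \cite{GSX} obtain an error $n^{1/3+o(1)}$. In all these results the limit is Gaussian.

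This article deals with the same question for the basic example of an anomalous diffusion: Brownian motion $B$ on the Sierpi\'nski gasket. It was constructed as the scaling limit of the simple random walk $Y$ on the gasket graph by Kusuoka \cite{Ku}, Goldstein \cite{Go} and Barlow \& Perkins \cite{BP}. Lindstr{\o}m \cite{Li} extended the construction to nested fractals, which include the gaskets of all dimensions; see Barlow \cite{Ba} for an overview. In time $n$, both processes travel a distance of order $n^{1/d_w}$, where $d_w>2$.

The successive vertices of the graph visited by $B$ form a copy of $Y$, and the time of the $n$-th visit differs from $n$ by about $\sqrt n$. Together with the modulus of continuity of $B$ from \cite{BP}, this gives a coupling with error $n^{1/(2d_w)+o(1)}$. It is the analogue of the Skorokhod embedding. One may then ask whether a logarithmic error is possible and, if not, what the best error is. We show that the best error has order
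\begin{equation}\label{gam}
n^{\gamma},\qquad\text{where}\qquad \gamma=\frac1{5d_w}.
\end{equation}
For the planar gasket $\gamma\approx0.086$, whereas $1/(2d_w)\approx 0.215$.

Let us explain informally where (\ref{gam}) comes from. Observe both paths at a spatial resolution $r=2^k$, and set $\eps=r^{-d_w}$. The two coarse paths have the same law. The durations of their steps have the same mean $1/\eps$, but the ratio of their variances is $1-\eps$. Two paths that stay at a distance much smaller than $r$ turn around the holes of size $r$ in the same way. The length of the resulting reduced word grows linearly, so it acts as a clock, and the two readings of this clock differ by $O(1)$. Despite this imprecision, the difference of variances is visible over windows of $\eps^{-2}$ coarse steps. About $\eps^{-2}$ windows are needed to detect it, which takes a time $\eps^{-5}=r^{5d_w}$. The larger part of our work is to construct a coupling that lasts this long.

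\smallskip
\noi\textbf{Organization of the article.} Section \ref{objsec} introduces the processes, Section \ref{mainsec} states the results, and Section \ref{comsec} comments on them and on related works. Section \ref{prelsec} contains transport estimates and applies them to crossing times. Section \ref{coupsec} constructs the coupling of renewal sequences (Proposition \ref{clock}). The theorems are proved in Section \ref{pfsec}.

\subsection{The gasket, the walk and the diffusion}\label{objsec}

We fix an integer $d\geq2$ and we set $\tau=d+3$ and $d_w=\log\tau/\log2$. The letters $c,C$ denote positive constants which may change from line to line. They depend only on $d$ and on the parameters shown as subscripts. We write $x\asymp y$ if $cy\leq x\leq Cy$.

\smallskip
\noi\textbf{Cells and graphs.} Let $\mathtt a_0=0,\mathtt a_1,\dots,\mathtt a_d$ be the vertices of a regular simplex of side $1$ in $\bbR^d$. Let $K$ be the nonempty compact set such that $K=\bigcup_i\frac12(K+\mathtt a_i)$. The (two-sided) \emph{Sierpi\'nski gasket} is $\bbK=\bigcup_{j\geq0}2^j(K\cup(-K))$. For each $k\geq0$, it is naturally a union of translates of $\pm2^kK$, called \emph{$k$-cells}. We denote by $V_k$ the set of their vertices, and by $G_k$ the graph on $V_k$ in which two vertices are adjacent if they belong to a common $k$-cell.

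Each point of $V_k$ belongs to exactly two $k$-cells, so $G_k$ is $2d$-regular. Two distinct $k$-cells share at most one point, which is then a vertex of both. Moreover, there is $c_0>0$ such that
\begin{equation}\label{sep}
\text{disjoint $k$-cells are at distance at least $c_02^k$.}
\end{equation}
Indeed, the $0$-cells are translates of $\pm K$ by vectors of a lattice, and the general case follows by scaling.

\smallskip
\noi\textbf{Crossings.} Let $\omega$ be a continuous path in $\bbK$ with $\omega_0\in V_k$. We set $t_0=0$ and
\[t_{j+1}=\inf\big\{t>t_j:\ \omega_t\in V_k\setminus\{\omega_{t_j}\}\big\}.\]
We call $(\omega_{t_j})_{j\geq0}$ the \emph{$k$-skeleton} of $\omega$, and the $t_{j+1}-t_j$ its \emph{$k$-crossing times}. Note that $|\omega_t-\omega_{t_j}|\leq2^k$ for $t\in[t_j,t_{j+1}]$.

Let $(Y_t)_{t\geq0}$ be the simple random walk on $G_0$, linearly interpolated; it takes its values in $\bbK$. Let $(B_t)_{t\geq0}$ be Brownian motion on $\bbK$, normalized so that its $0$-crossing times have mean $1$. Both start at $0$. The process $B$ is continuous and strong Markov, and $(\frac12B_{\tau t})_{t\geq0}$ has the law of $B$. We use the following classical facts (see \cite{BP,Li} and \cite[Section 2]{Ba}), which hold from any starting point in $V_k$.

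\begin{itemize}
\item[$(a)$] The $k$-skeleton of $Y$ is a simple random walk on $G_k$. The $k$-crossing times are i.i.d.\ and independent of it. They are distributed as $Z_k$, where $(Z_k)_{k\geq 0}$ is a Galton--Watson process with $Z_0=1$ and $\bE[Z_1]=\tau$.
\item[$(b)$] The same holds for $B$, with crossing times distributed as $\tau^kW$. Here $W=\lim_k\tau^{-k}Z_k$ has mean $1$ and variance $\mathtt v\in(0,\infty)$.
\end{itemize}

In particular, if $W_1,W_2,\dots$ are independent copies of $W$, independent of $Z_k$, then
\begin{equation}\label{sub}
\tau^kW\overset{\text{(law)}}{=}W_1+\dots+W_{Z_k}.
\end{equation}
Whenever a level $k$ is fixed, we write $\eps=\tau^{-k}$. We denote by $\nu$ the law of $W$ and by $\nu_k$ the law of $\eps Z_k$.

\subsection{Main results}\label{mainsec}

For a coupling of $Y$ and $B$ we set $\Delta_n=\sup_{0\leq t\leq n}|Y_t-B_t|$. Our object of study is
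\[\Pi(n,r)=\inf\bP(\Delta_n>r),\]
where the infimum is over all couplings.

\begin{theorem}\label{main}
There are $c,C>0$ such that the following holds for all $r\geq1$ and all $n\geq Cr^{3d_w}$.
\begin{itemize}
\item[$(i)$] $c\min\big(1,\sqrt{n\,r^{-5d_w}}\,\big)\leq\Pi(n,r)\leq C\sqrt{n\,r^{-5d_w}}$.
\item[$(ii)$] $1-\Pi(n,r)\leq C\exp\big(-c\,n\,r^{-5d_w}\big)$.
\end{itemize}
In particular, for every $\alpha\in(0,1)$ and all large $n$,
\[c_\alpha n^{\gamma}\leq\inf\{r:\Pi(n,r)\leq\alpha\}\leq C_\alpha n^{\gamma}.\]
\end{theorem}
\pf See Sections \ref{upsec} and \ref{lowsec}. \fin

The same exponent governs the almost sure invariance principle.

\begin{theorem}\label{as}
$(i)$ There is a coupling such that a.s.\ $\Delta_n=o(n^\gamma\log n)$.

\noi$(ii)$ There is $c>0$ such that for every coupling, a.s.\ $\Delta_n\geq c\,(n/\log\log n)^\gamma$ for all large $n$.
\end{theorem}
\pf See Section \ref{assec}. \fin

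We finally obtain the rate of convergence in the invariance principle.

\begin{theorem}\label{prok}
Let $n=\tau^q$, where $q$ is an integer. As $q\to\infty$, the Prokhorov distance between the laws of $(2^{-q}Y_{nt})_{t\in[0,1]}$ and $(B_t)_{t\in[0,1]}$, for the uniform norm, is bounded above and below by constant multiples of $n^{-4/(5d_w+2)}$.
\end{theorem}
\pf See Section \ref{assec}. \fin

\subsection{Comments on Theorems \ref{main}, \ref{as} and \ref{prok}, and related works}\label{comsec}

\noi\textbf{About the assumptions.} For $d=1$ the definitions above give the simple random walk on $\mathbb Z$ and linear Brownian motion, to which the KMT theorem applies. Our lower bound uses $d\geq2$ through the positivity of the drift in (\ref{chain}). The condition $n\geq Cr^{3d_w}$ ensures that $[0,n]$ contains enough of the windows described in the introduction. It holds with a polynomial margin in all our applications.

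\smallskip
\noi\textbf{About sharpness.} Theorem \ref{main} $(i)$ and Theorem \ref{prok} are sharp up to constants. The coupling in Theorem \ref{main} depends on $n$ and $r$. Theorem \ref{as} uses a single coupling for all times; it identifies the exponent, but not the slowly varying factor.

\smallskip
\noi\textbf{Related works.} The closest earlier result is the embedding of \cite{BP} recalled above. We know of no earlier improvement of its exponent, and of no earlier polynomial lower bound.

Several of our tools are classical. The polynomial in (\ref{dec}) is that of spectral decimation (Rammal \& Toulouse \cite{RT}, Fukushima \& Shima \cite{FS}). Lemma \ref{fact} is an analogue of the factorization of passage times of birth-and-death chains (see Keilson \cite{Ke}). Lemma \ref{transp} $(i)$ expresses the gain due to smoothing when the means agree; see Chen \& Niles-Weed \cite{CN} for Gaussian smoothing. Estimates like Lemma \ref{transp} $(ii)$ can be found in Bobkov \& Ledoux \cite{BL}. Lemma \ref{hell} is a form of the Kabanov--Liptser--Shiryaev inequality (see Jacod \& Shiryaev \cite[Chapter V]{JS}). Lifting a walk to a tree in order to measure its entanglement is standard in polymer physics (see Nechaev \cite{Ne}). We prove the versions that we need.

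\section{Preliminary results}\label{prelsec}

\subsection{Wasserstein and Hellinger estimates}

Throughout, $p\in[2,\infty)$. We denote by $\cW_p$ the Wasserstein distance of order $p$ between laws on $\bbR$, or between variables with these laws. The monotone coupling is optimal for all $p$ at once. If the first law has no atom, this coupling is given by a nondecreasing map, the \emph{monotone map}. We recall from Ambrosio, Gigli \& Savar\'e \cite[Theorem 8.3.1]{AGS} that if a weakly continuous family $(\mu_s)_{s\in[0,1]}$ of laws with $p$-th moments solves $\partial_s\mu_s+\partial_x(v_s\mu_s)=0$ in the sense of distributions, then
\begin{equation}\label{BB}
\cW_p(\mu_0,\mu_1)\leq\int_0^1\|v_s\|_{L^p(\mu_s)}\,ds.
\end{equation}

\begin{lemma}\label{transp}
$(i)$ Let $\Gamma\in L^p$ have density $u^p$, where $u\geq0$ is absolutely continuous on $\bbR$. Let $M$ be centered and independent of $\Gamma$. Then
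\[\cW_p(\Gamma,\Gamma+M)\leq4p\,\|u'\|_{L^p(\bbR)}\|M\|_{2p}^2.\]
$(ii)$ Let $\mu$ have a log-concave density, and let $h\geq\frac12$ be a probability density with respect to $\mu$. Then $\cW_p(\mu,h\mu)\leq C_{p,\mu}\|h-1\|_{L^p(\mu)}$.
\end{lemma}

\pf The density $\rho_s(x)=\bE[u^p(x-sM)]$ of $\Gamma+sM$ solves the continuity equation with $v_s\rho_s=\bE[Mu^p(x-sM)]$. Let $M'$ be an independent copy of $M$. Since $M$ is centered,
\[v_s(x)\rho_s(x)=\tfrac12\bE\big[(M-M')\big(u^p(x-sM)-u^p(x-sM')\big)\big].\]
We use $|a^p-b^p|\leq p|a-b|(a^p+b^p)^{1-1/p}$ and H\"older's inequality to get
\[|v_s(x)|^p\rho_s(x)\leq p^p\,\bE\big[|M-M'|^p\,|u(x-sM)-u(x-sM')|^p\big].\]
The integral in $x$ of the right hand side is at most $p^p\|u'\|_{L^p}^p\bE|M-M'|^{2p}$. Then (\ref{BB}) gives $(i)$.

For $(ii)$, let $g$ and $F$ be the density and the distribution function of $\mu$, and take $\mu_s=(1-s+sh)\mu$. Then $v_s(x)(1-s+sh(x))g(x)=\int_{-\infty}^x(1-h)\,d\mu$. By log-concavity, $g\circ F^{-1}$ is concave and positive on $(0,1)$, so $g(F^{-1}(y))\geq c_\mu\min(y,1-y)$. Therefore
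\[\|v_s\|^p_{L^p(\mu_s)}\leq C_{p,\mu}\int_0^1\bigg|\frac{\int_0^y(1-h\circ F^{-1})}{\min(y,1-y)}\bigg|^pdy.\]
Since $\int_0^1(1-h\circ F^{-1})=0$, Hardy's inequality applies at both ends of $[0,1]$. We conclude by (\ref{BB}). \fin

\begin{lemma}\label{geo}
Let $N,N_1,N_2,\dots$ be i.i.d.\ and positive, with a finite exponential moment. Let $G$ be an independent geometric variable on $\{1,2,\dots\}$ with mean $1/\lambda$. Then the $\cW_p$-distance between $N_1+\dots+N_G$ and the exponential law with the same mean stays bounded as $\lambda\to0$.
\end{lemma}

\pf For small $\lambda$, there is $a>0$ with $(1-\lambda)\bE[e^{aN}]=1$, and $a=O(\lambda)$ by Jensen's inequality. Let the $N_i^*$ be i.i.d.\ with law $(1-\lambda)e^{ax}\bP(N\in dx)$, and let $\mathcal E$ be an independent exponential variable of rate $a$. Let $G$ be the first index such that $N_1^*+\dots+N_G^*>\mathcal E$. By lack of memory, $G$ is geometric with mean $1/\lambda$. Given $G$, the variables $N_1^*,\dots,N^*_{G-1}$ are independent copies of $N$, and $N_G^*$ has law $\lambda^{-1}(1-\lambda)(e^{ax}-1)\bP(N\in dx)$, whose moments stay bounded.

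Replace $N_G^*$ by an independent copy of $N$. The resulting sum has the required law and differs from $\mathcal E$ by at most $N_G^*+N$. In particular the two means differ by $O(1)$, so rescaling $\mathcal E$ to the right mean costs $O(1)$ in $L^p$. \fin

The Hellinger distance is defined by $\bH(\mu,\mu')^2=1-\int\sqrt{d\mu\,d\mu'}$. It is a metric, it decreases under Markov kernels, and its square is subadditive on products. Moreover $\bH(h\mu,\mu)^2\leq\int h^2d\mu-1$.

\begin{lemma}\label{hell}
Let $\mu$ be a law on $\bbR$ and let $(\cF_i)_{0\leq i\leq I}$ be a filtration. For $1\leq i\leq I$, let $\mathbf x_i$ be an $\cF_i$-measurable finite sequence whose length $\ell_i$ is $\cF_{i-1}$-measurable. Let $h_i$ be the squared Hellinger distance between $\mu^{\otimes\ell_i}$ and the law of $\mathbf x_i$ given $\cF_{i-1}$. Let $\mathbf x$ be the concatenation of $\mathbf x_1,\dots,\mathbf x_I$ and of an i.i.d.\ sequence of law $\mu$ independent of $\cF_I$. Then the total variation distance between the law of $\mathbf x$ and $\mu^{\otimes\mathbb N}$ is at most $C(\sum_i\bE[h_i])^{1/2}$.
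\end{lemma}

\pf Take the density of the absolutely continuous part of $\mu^{\otimes\ell_i}$ with respect to the conditional law of $\mathbf x_i$, and let $1+y_i$ be its square root at $\mathbf x_i$. Then $\bE[y_i|\cF_{i-1}]=-h_i$ and $\bE[y_i^2|\cF_{i-1}]\leq2h_i$. Set $\mathcal L=\prod_i(1+y_i)$. Successive conditionings give $\bE[\mathcal L^2;\mathbf x\in A]\leq\mu^{\otimes\mathbb N}(A)$ for every measurable $A$. Hence
\[\bP(\mathbf x\in A)-\mu^{\otimes\mathbb N}(A)\leq2\bE[(1-\mathcal L)_+].\]
Next, $(1-\mathcal L)_+\leq|\sum y_i|+4\sum y_i^2$. This is clear if some $y_i<-\frac12$; otherwise it follows from $\log(1+y_i)\geq y_i-y_i^2$. With $\bar h=\sum\bE[h_i]$, the orthogonality of the $y_i+h_i$ gives $\bE[(1-\mathcal L)_+]\leq\sqrt{2\bar h}+9\bar h$. This suffices, since we may assume $\bar h\leq1$. \fin

\subsection{Estimates on crossing times}

We first compute $f(s)=\bE[s^{Z_1}]$. During a $1$-crossing from $x$, the walk is at $x$, at a neighbour of $x$, or at another midpoint of an edge of a $1$-cell containing $x$. Let $f,f_1,f_2$ be the generating functions of the remaining time in these three cases. Then
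\[f=sf_1,\qquad2df_1=s\big(1+f+(d-1)(f_1+f_2)\big),\qquad df_2=s\big(1+f_1+(d-2)f_2\big).\]
The solution is $f(s)=s^2/(2d-3(d-1)s+(d-2)s^2)$. Equivalently,
\begin{equation}\label{dec}
1-1/f(s)=R(1-1/s),\qquad\text{where}\quad R(z)=z(\tau-2dz).
\end{equation}
The polynomial $R$ maps each half of $[0,\frac\tau{2d}]$ onto $[0,\frac{\tau^2}{8d}]$, and $\frac{\tau^2}{8d}>\max(1,\frac\tau{2d})$. Thus, for $j\geq1$, the set $\cR_j=\{z:R^{\circ j}(z)=1\}$ consists of $2^j$ points of $(0,\frac\tau{2d})$, and
\begin{equation}\label{prod}
1-R^{\circ j}(z)=\prod_{\lambda\in\cR_j}(1-z/\lambda).
\end{equation}

\begin{lemma}\label{fact}
$(i)$ For $k\geq2$, $Z_k$ is distributed as a sum of independent nonnegative integer variables $\zeta_\lambda$, $\lambda\in\cR_{k-1}$. If $\lambda\leq1$, then $\zeta_\lambda$ is the sum of a geometric number, with mean $1/\lambda$, of independent copies of $Z_1$.

\noi$(ii)$ For every $q\geq1$ and all large $j$, the set $\cR_j$ has at least $q$ points in $(0,C_q\tau^{-j}]$.
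\end{lemma}

\pf Set $\phi_\lambda(s)=\lambda s/(1-(1-\lambda)s)$. By (\ref{dec}) and (\ref{prod}), $f^{\circ k}=\prod_{\lambda\in\cR_{k-1}}\phi_\lambda\circ f$. The factors with $\lambda\leq1$ are as stated. The case $\lambda>1$ only occurs for $d=2$. Then $R(\frac14)=R(1)=1$, so the two preimages $\lambda',\lambda''$ of $\lambda$ lie in $(\frac14,1)$. Hence $\phi_\lambda\circ f=\phi_{\lambda'}\phi_{\lambda''}$ is again a generating function. This proves $(i)$.

Let $\psi$ be the inverse of $R$ on $[0,\frac\tau{4d}]$. Then $\psi(y)=y/(\tau-2d\psi(y))\leq2y/\tau$, so the iterates of $\psi$ decrease geometrically. It follows that
\[\tau^j\psi^{\circ j}(y)=y\prod_{1\leq i\leq j}\big(1-2d\psi^{\circ i}(y)/\tau\big)^{-1}\]
is bounded in $j$. Since $\psi^{\circ(j-q)}(\cR_q)\subset\cR_j$, we get $(ii)$. \fin

Let $\Gamma_q$ denote a sum of $q$ independent exponential variables with mean $1$. An exponential variable with mean at least $b$ is the sum of an exponential variable with mean $b$ and of an independent nonnegative variable. Consequently:
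\begin{equation}\label{gamma}
\begin{gathered}
\text{a sum of independent exponential variables, $q$ of which have mean at least $b$,}\\
\text{is distributed as $b\Gamma_q$ plus an independent nonnegative variable.}
\end{gathered}
\end{equation}
The $p$-th root of the density of $\Gamma_q$ has a derivative in $L^p(\bbR)$ as soon as $q>p$.

\begin{lemma}\label{reg}
The law $\nu$ has a log-concave density $g$, and hence a finite exponential moment. Moreover:
\begin{itemize}
\item[$(i)$] $\bP(W\leq x)\leq C_qx^q$ for all $x>0$ and all integers $q\geq1$;
\item[$(ii)$] the Hellinger distance between the laws of $W$ and $W+x$ is at most $C|x|$;
\item[$(iii)$] $\nu*\nu$ has a density $\varrho$ with respect to $\nu$, and $\varrho\in L^p(\nu)$ for all $p$.
\end{itemize}
\end{lemma}

\pf By (\ref{dec}) and (\ref{prod}), for $u\geq0$,
\[\prod_{\lambda\in\cR_k}(1+u\eps/\lambda)^{-1}=\bE\big[(1+u\eps)^{-Z_k}\big]\xrightarrow[k\to\infty]{}\bE[e^{-uW}].\]
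So $W$ is a limit in law of sums of independent exponential variables with means $\eps/\lambda$, $\lambda\in\cR_k$. Log-concavity is preserved by convolution and by weak limits, and $W$ is not constant. This gives the first assertion. By Lemma \ref{fact} $(ii)$, (\ref{gamma}) and tightness, $W$ is distributed, for every $q$, as $c_q\Gamma_q$ plus an independent nonnegative variable. This implies $(i)$, and also $(ii)$ by taking $q=3$.

It also shows that the support of $\nu$ is a half-line, and that the slope of $\log g$ tends at infinity to a finite limit $-a<0$. Let $x_*$ be a mode of $g$. For $x\leq x_*$ we have $g*g(x)=\bE[g(x-W)]\leq g(x)$. For $x\geq x_*$, concavity gives $g(x)\geq ce^{-ax}$. Finally, for every $\delta\in(0,a)$ we have $g(x)\leq C_\delta e^{-(a-\delta)x}$ on $\bbR_+$. Thus $\varrho(x)\leq1+C_\delta xe^{\delta x}$, which proves $(iii)$. \fin

In the coupling (\ref{sub}), the two crossing times differ by about $\tau^{k/2}$. The next result shows that a bounded difference is possible.

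\begin{proposition}\label{one}
For all $p$ and $k$, $\cW_p(\nu,\nu_k)\leq C_p\eps$.
\end{proposition}

\pf By (\ref{sub}) and Jensen's inequality, $\|\eps Z_k\|_p\leq\|W\|_p$. We may therefore assume that $k$ is large. Fix an integer $q>p$. By Lemma \ref{fact}, $Z_k=\zeta_1+\dots+\zeta_q+A$ in law. Here the terms are independent, and $\zeta_i$ is a geometric sum of copies of $Z_1$ with parameter $\lambda_i\leq C_q\eps$. By (\ref{sub}),
\[\tau^kW\overset{\text{(law)}}{=}\zeta_1'+\dots+\zeta_q'+A+M,\qquad M=\sum_{1\leq u\leq A}(W_u-1),\]
where $\zeta_i'$ is a geometric sum of copies of $\tau W$ with parameter $\lambda_i$, and where $\zeta_1',\dots,\zeta_q',(A,M)$ are independent.

By Lemma \ref{geo}, both $\sum\zeta_i$ and $\sum\zeta_i'$ are within $\cW_p$-distance $C_p$ of a sum $\Sigma$ of independent exponential variables with means $\tau/\lambda_i$. It remains to bound $\cW_p(\Sigma+A,\Sigma+A+M)$, with $\Sigma$ independent of $(A,M)$. By (\ref{gamma}), $\Sigma=c_q\eps^{-1}\Gamma_q+\Sigma'$, with independent terms. We condition on $(\Sigma',A)$. Then $M$ is centered, and its $L^{2p}$-norm is at most $C_p\sqrt A$. By Lemma \ref{transp} $(i)$, the conditional $\cW_p$-distance is at most $C_p\eps A$. Since $\|\eps A\|_p\leq\|W\|_p$, we obtain $\cW_p(Z_k,\tau^kW)\leq C_p$. \fin

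\section{Coupling of renewal sequences}\label{coupsec}

The purpose of this section is to prove the following.

\begin{proposition}\label{clock}
For all $k\geq0$ and all integers $m\geq\eps^{-2}$, there is a coupling of two random walks $(S_j)_{j\geq0}$ and $(T_j)_{j\geq0}$, started at $0$ and with respective step laws $\nu_k$ and $\nu$, such that with probability at least $1-C\eps^2\sqrt m$,
\begin{equation}\label{inter}
S_j<T_{j+4}\quad\text{and}\quad T_j<S_{j+4}\qquad\text{for all }0\leq j\leq m.
\end{equation}
\end{proposition}

Keeping $S_j-T_j$ bounded would not be enough for Theorem \ref{main}. Indeed, some time intervals of bounded length contain many renewals, and this would cost a logarithmic factor. We therefore convert a bounded difference of times into a bounded difference of indices. The tool is the next lemma: one can merge two consecutive steps in a long block, and shorten the other steps slightly, almost without changing the law.

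\subsection{Merging two steps}

\begin{lemma}\label{merge}
Let $\ell$ be a sufficiently large integer. Let $(\mu,\theta)$ be either $(\nu,1/\ell)$, or $(\nu_k,\eps)$ with $\eps\geq1/\ell$. Let $w_1,\dots,w_{\ell+1}$ be i.i.d.\ with law $\nu$. Using additional independent randomness, one can construct $J\in\{1,\dots,\ell\}$ and $x_1,\dots,x_\ell$ with the following properties.
\begin{itemize}
\item[$(i)$] The Hellinger distance between the law of $(x_1,\dots,x_\ell)$ and $\mu^{\otimes\ell}$ is at most $C/\ell$.
\item[$(ii)$] Set $j^*=j+\mathbf 1_{\{j\geq J\}}$ and
\[e_j=\sum_{u\leq j}x_u-\sum_{u\leq j^*}\Big(w_u-\frac1{\ell+1}\Big).\]
Then $\bE[e_\ell]=0$, and $\|\max_{j\leq\ell}|e_j|\|_p\leq C_p\theta\sqrt\ell$ for all $p$.
\end{itemize}
\end{lemma}

\pf Let $\sigma$ be the law $\nu*\nu$ conditioned on $\{\varrho\leq\ell/4\}$. By Lemma \ref{reg} $(iii)$, the complement of this set has $\nu*\nu$-measure at most $C_q\ell^{-q}$, for every $q$. For large $\ell$, the density $\varrho_\ell=d\sigma/d\nu$ thus satisfies $\varrho_\ell\leq\min(2\varrho,\ell/2)$. We set
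\[h=1-\frac{\varrho_\ell-1}{\ell-1},\qquad\text{so that}\qquad\tfrac12\leq h\leq2\quad\text{and}\quad\tfrac1\ell\,\sigma+\big(1-\tfrac1\ell\big)h\nu=\nu.\]
Let $\mathtt m$ be the monotone map from $\nu$ to $h\nu$. By Lemma \ref{transp} $(ii)$, $\|\mathtt m(w_1)-w_1\|_p\leq C_p/\ell$.

Take $J$ uniform and independent of the $w_u$. For $j\neq J$, set $y_j=\mathtt m(w_{j^*})$. Set $y_J=w_J+w_{J+1}$ if $\varrho(w_J+w_{J+1})\leq\ell/4$; otherwise, let $y_J$ be an independent sample of $\sigma$. Given $J$, the $y_j$ are independent, $y_J$ has law $\sigma$, and the others have law $h\nu$. Unconditionally, each $y_j$ has law $\nu$. Finally, let $x_j$ be the image of $y_j$ under the monotone map from $\nu$ to $\mu$.

Let us prove $(i)$. The density of $(y_1,\dots,y_\ell)$ with respect to $\nu^{\otimes\ell}$ is $\frac1\ell\sum_i\varrho_\ell(y_i)\prod_{j\neq i}h(y_j)$. Let $a\leq C$ be the variance of $\varrho_\ell$ under $\nu$, and set $b=1/(\ell-1)$. Then
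\[\int\varrho_\ell^2\,d\nu=1+a,\qquad\int\varrho_\ell h\,d\nu=1-ab,\qquad\int h^2d\nu=1+ab^2.\]
Hence the integral of the squared density equals
\begin{multline*}
(1+ab^2)^{\ell-2}\Big(\tfrac1\ell(1+a)(1+ab^2)+\big(1-\tfrac1\ell\big)(1-ab)^2\Big)\\
=\Big(1+\frac a\ell+O(\ell^{-2})\Big)\Big(1-\frac a\ell+O(\ell^{-2})\Big)=1+O(\ell^{-2}).
\end{multline*}
This proves $(i)$, since passing from the $y_j$ to the $x_j$ can only decrease the distance.

Let us prove $(ii)$. Each $x_j$ has mean $1$, so $\bE[e_\ell]=\ell-(\ell+1)+1=0$. Given $J$, the differences $x_j-w_{j^*}$, $j\neq J$, and $x_J-w_J-w_{J+1}$ are independent, and their laws do not depend on $J$. Their $L^p$-norms are at most $C_p\theta$. Indeed, this holds with $y_j$ in place of $x_j$ by construction. To bound $x_j-y_j$, we use Proposition \ref{one}, together with $h\leq2$ if $j\neq J$, and with the Cauchy--Schwarz inequality if $j=J$.

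The means of these $\ell$ differences add up to $-1$. Those with $j\neq J$ thus have the common mean $(-1+O(\theta))/(\ell-1)$. It follows that $|\bE[e_j|J]|\leq C\theta$ for all $j$. The inequalities of Doob and Marcinkiewicz--Zygmund, applied given $J$, complete the proof. \fin

We call the $w_u$ the \emph{inputs} of the block, the $x_j$ its \emph{outputs}, the $e_j$ its \emph{errors} and $e_\ell$ its \emph{final error}. When the inputs are $w_{a+1},\dots,w_{a+\ell+1}$, we give the output $x_j$ the \emph{label} $a+j^*$. Exactly one label is skipped in each block.

\subsection{Proof of Proposition \ref{clock}}

We may assume that $k$ is large and that $m\eps^4\leq1$, since otherwise the statement is trivial. We set
\[L=\lceil\eps^{-4/3}\rceil,\qquad I=\lceil2m/L\rceil+2,\qquad\delta=\eps^{1/6}.\]
Note that $I/L^2\leq Cm\eps^4$. Let $(w_a)_{a\geq1}$ be i.i.d.\ with law $\nu$, and set $M_a=w_1+\dots+w_a$. We apply Lemma \ref{merge} to this sequence along two different partitions into blocks. The additional randomness is independent from one application to another.

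\smallskip
\noi\textbf{The first sequence.} For $i\geq1$, we apply the lemma with $\mu=\nu_k$ to the inputs $w_a$, $(i-1)L<a\leq iL$. Let $\xi_i$ be the final error. The $\xi_i$ are i.i.d.\ and centered, and $\|\xi_i\|_p\leq C_p\eps^{1/3}$. We denote by $\widetilde S_j$ the sum of the first $j$ outputs.

Let $U_0$ be an independent variable with density $8\cos^2(4\pi x)$ on $[-\frac18,\frac18]$. Let $\Psi$ be the monotone map from the law of $U_0+\xi_1$ to that of $U_0$. For $i\geq1$ we define
\[U_i=\Psi(U_{i-1}+\xi_i),\qquad\beta_i=U_{i-1}+\xi_i-U_i,\qquad D_i=U_i-U_0,\]
and we set $\beta_i=D_i=0$ for $i\leq0$. By induction, every $U_i$ has the law of $U_0$. Therefore
\begin{equation}\label{split}
\xi_1+\dots+\xi_i=D_i+\beta_1+\dots+\beta_i,\qquad|D_i|\leq\tfrac14,
\end{equation}
and $\|\beta_i\|_p=\cW_p(U_0+\xi_1,U_0)$ for $i\geq 1$. The obvious coupling and Lemma \ref{transp} $(i)$ respectively give
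\begin{equation}\label{beta}
\|\beta_i\|_p\leq C_p\eps^{1/3}\qquad\text{and}\qquad\bE[\beta_i^2]\leq C\|\xi_1\|_4^4\leq C/L.
\end{equation}
In the second sequence, we reproduce the $\beta_i$ by a small drift, and the bounded process $D$ by moving the boundaries of the blocks.

\smallskip
\noi\textbf{The second sequence.} For $i\geq0$ we set $a_i=\lfloor(i+D_{i-2})L\rfloor$. For $i\geq1$ we set $\ell_i=a_i-a_{i-1}-1$. Then $a_0=0$ and $L/3\leq\ell_i\leq2L$. We apply Lemma \ref{merge} with $\mu=\nu$ to the inputs $w_a$, $a_{i-1}<a\leq a_i$. We denote the final error by $\xi_i'$, with $\xi_0'=0$. We then add $b_i/\ell_i$ to each output of this block, where
\[b_i=\beta_{i-2}-\xi_{i-1}'.\]
Let $\widetilde T_j$ be the sum of the first $j$ modified outputs.

Let $\cF_i$ be generated by $U_0$, by all the additional randomness of the first sequence, by that of the first $i$ blocks of the second sequence, and by $w_1,\dots,w_{a_i}$. The variables $D_{i-2}$ and $\beta_{i-2}$ involve only inputs of index at most $(i-2)L\leq a_{i-1}$. Hence $a_i$, $\ell_i$ and $b_i$ are $\cF_{i-1}$-measurable. By induction, the inputs of index larger than $a_{i-1}$ are i.i.d.\ with law $\nu$ given $\cF_{i-1}$. So Lemma \ref{merge} does apply to the $i$-th block, conditionally on $\cF_{i-1}$.

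\smallskip
\noi\textbf{Step (1).} \emph{There are random walks $S$ and $T$, with step laws $\nu_k$ and $\nu$, that coincide with $\widetilde S$ and $\widetilde T$ on their first $I$ blocks with probability at least $1-C\eps^2\sqrt m$.}

\noi\emph{Proof.} The blocks of the first sequence are independent, and each has a law at squared Hellinger distance at most $CL^{-2}$ from $\nu_k^{\otimes(L-1)}$. For the second sequence, we use Lemma \ref{merge} $(i)$, Lemma \ref{reg} $(ii)$ and the triangle inequality. Given $\cF_{i-1}$, the squared distance from the law of the modified $i$-th block to $\nu^{\otimes\ell_i}$ is at most
\[C\ell_i^{-2}+C\ell_i(b_i/\ell_i)^2.\]
By (\ref{beta}) and Lemma \ref{merge} $(ii)$, $\bE[b_i^2]\leq C/L$. So this bound has mean at most $CL^{-2}$. By Lemma \ref{hell}, the total variation distance is at most $C\sqrt I/L\leq C\eps^2\sqrt m$ for each of the two sequences. We conclude by using a maximal coupling for each. \finstep

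Let $\Omega_0$ be the event that, in the first $I+1$ blocks of both sequences, all the errors and all the $\beta_i$ are at most $\delta$ in absolute value. By Markov's inequality with $p=24$, $\bP(\Omega_0^c)\leq CI\eps^4$. We introduce the reference times
\[P_a=M_a-\frac aL+\sum_{1\leq u\leq a/L}\xi_u.\]

\noi\textbf{Step (2).} \emph{There is a constant $C_1$ such that the following holds on $\Omega_0$, in the first $I$ blocks of either sequence: the partial sum that ends with the output of label $a$ is within $C_1\delta$ of $P_a$.}

\noi\emph{Proof.} In the $i$-th block of the first sequence, this sum equals $M_a-a/L+\sum_{u<i}\xi_u$ plus one error. It is thus within $2\delta$ of $P_a$.

For the second sequence, let $\varphi$ be the function that is affine on each $[a_{i-1},a_i]$ and such that $\varphi(a_i)=i$. For $a_{i-1}<a\leq a_i$, the sum equals
\[M_a-\varphi(a)+\sum_{1\leq u<i}(\xi_u'+b_u)+O(\delta)=M_a-\varphi(a)+\sum_{1\leq u\leq i-3}\beta_u+O(\delta).\]
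The function $a/L-\varphi(a)$ is affine on this block. Up to $1/L\leq\delta$, its values at the two endpoints are $D_{i-3}$ and $D_{i-2}$, which differ by at most $2\delta$. By (\ref{split}), the sum is therefore
\[M_a-\frac aL+\sum_{1\leq u\leq i-3}\xi_u+O(\delta).\]
Since $i-2\leq\lfloor a/L\rfloor\leq i$, this is $P_a+O(\delta)$. \finstep

Let $\Omega_1$ be the event that $w_a>(2C_1+2)\delta$ for all $a\leq(I+1)L$. By Lemma \ref{reg} $(i)$ with $q=24$, $\bP(\Omega_1^c)\leq Cm\eps^4$.

\smallskip
\noi\textbf{Step (3).} \emph{On $\Omega_0\cap\Omega_1$, the sequences $\widetilde S$ and $\widetilde T$ satisfy (\ref{inter}).}

\noi\emph{Proof.} On this event $P_{a+1}-P_a\geq w_{a+1}-2\delta>2C_1\delta$. By Step (2), two partial sums with distinct labels are ordered as their labels, whichever sequences they come from.

Suppose that the $j$-th output of a sequence has label $a$. Then $a-j$ is the number of labels skipped before $a$. This number is within $1$ of $a/L$ for the first sequence. For the second one it is within $1$ of $\varphi(a)$, hence within $2$ of $a/L$. So $|j-a(1-1/L)|$ is at most $1$ in the first case and at most $2$ in the second. Consequently the $(j+4)$-th output of either sequence has a larger label than the $j$-th output of the other. Finally, the first $I$ blocks of each sequence contain at least $m+4$ outputs. \finstep

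Since $m\eps^4\leq\eps^2\sqrt m$, Steps (1) and (3) prove Proposition \ref{clock}. \fin

\section{Proofs of Theorems \ref{main}, \ref{as} and \ref{prok}}\label{pfsec}

\subsection{Proof of the upper bound in Theorem \ref{main}}\label{upsec}

We may assume $r\geq6$. Let $k$ be the largest integer such that $6\cdot2^k\leq r$. Then $\eps\asymp r^{-d_w}$, and $m=\lceil2\eps n\rceil$ is at least $\eps^{-2}$. Take $(S,T)$ as in Proposition \ref{clock}, and an independent simple random walk on $G_k$ started at $0$. By $(a)$ and $(b)$ in Section \ref{objsec}, we can sample $Y$ and $B$ so that both have this walk as their $k$-skeleton, and so that they complete their $j$-th crossing at times $S_j/\eps$ and $T_j/\eps$ respectively.

Assume (\ref{inter}). If $T_j\leq\eps t<T_{j+1}$ with $j<m$, then $S_{(j-4)_+}\leq\eps t<S_{j+5}$. The numbers of crossings completed at time $t$ thus differ by at most $4$, so that
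\begin{equation}\label{six}
|Y_t-B_t|\leq6\cdot2^k\qquad\text{for all }t<T_m/\eps.
\end{equation}
By Chebyshev's inequality, $\bP(T_m\leq\eps n)\leq C/m\leq C\eps^2$. Therefore $\Pi(n,r)\leq C\eps^2\sqrt m\leq C\sqrt{n\eps^5}$. \fin

\subsection{Proof of the lower bounds in Theorem \ref{main}}\label{lowsec}

Let $k_0$ be a large constant and recall $c_0$ from (\ref{sep}). Let $k$ be the smallest integer such that $k\geq k_0$ and $c_02^{k-1}>r$. Again $\eps\asymp r^{-d_w}$.

We define a metric graph $\mathbb H$ as follows. Its vertices are the points of $V_k$ and one additional point $o_A$ for each $k$-cell $A$. Each $o_A$ is joined to the $d+1$ vertices of $A$ by edges of length $\frac12$. Two cells share at most one vertex, so every cycle of $\mathbb H$ has length at least $3$.

Each $(k-1)$-cell lies in one $k$-cell $A$ and contains exactly one vertex $v$ of $A$. For $x$ in this $(k-1)$-cell, let $\Phi(x)$ be the point of the edge $[v,o_A]$ at distance $2^{-k}|x-v|$ from $v$. The points of $V_k$ are fixed, and the midpoints of the edges of $A$ are sent to $o_A$. So $\Phi:\bbK\to\mathbb H$ is well defined and continuous.

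The universal cover of $\mathbb H$ is a tree, which we root at a point above $0$. For a continuous path $\omega$ in $\bbK$ started at $0$, we lift $\Phi\circ\omega$ from the root. We denote by $\Lambda_t(\omega)$ the distance from the root to the lift at time $t$.

\smallskip
\noi\textbf{Step (1).} \emph{If $\Delta_n\leq r$, then $|\Lambda_t(Y)-\Lambda_t(B)|\leq1$ for all $t\leq n$.}

\noi\emph{Proof.} By (\ref{sep}), $Y_t$ and $B_t$ lie in $(k-1)$-cells that intersect. So $\Phi(Y_t)$ and $\Phi(B_t)$ are at distance at most $1$ in $\mathbb H$. Suppose that their lifts are at a distance belonging to $(1,2)$. Some other point above $\Phi(B_t)$ is then within distance $1$ of the lift of $\Phi(Y_t)$. This gives two distinct points above $\Phi(B_t)$ at distance less than $3$, which is impossible. The distance between the lifts is continuous and starts at $0$, so it never exceeds $1$. \finstep

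During a $k$-crossing, the lift stays at distance less than $1$ from its initial position until the crossing ends. It then reaches one of the $2d$ points above $V_k$ at distance $1$, each with the same probability. Hence, for both $Y$ and $B$, the values of $\Lambda$ along the $k$-skeleton form a Markov chain on $\{0,1,\dots\}$. It jumps from $0$ to $1$, and elsewhere its increments are
\begin{equation}\label{chain}
+1,\ 0,\ -1\qquad\text{with respective probabilities}\qquad\frac12,\ \frac{d-1}{2d},\ \frac1{2d}.
\end{equation}
The drift is positive. By comparison with the unreflected walk, the numbers of steps needed to pass from $x$ to $x+1$ have a uniformly bounded exponential moment. They are independent.

For an integer $x\geq0$ we set
\[\Theta_x=\eps\inf\{t:\Lambda_t(Y)=x\}\qquad\text{and}\qquad\Theta_x'=\eps\inf\{t:\Lambda_t(B)=x\}.\]
These infima are attained at ends of crossings. By $(a)$ and $(b)$, each of the processes $\Theta$ and $\Theta'$ has independent increments. The means of the increments are the same for both processes and belong to $[1,C]$, and their variances are at most $C$. The increments of $\Theta'$ have a uniformly bounded exponential moment.

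Let $\ell\geq\eps^{-2}$ be an integer, to be chosen later. The constants in Steps (2), (3) and (4) do not depend on it. Set $H_i=\Theta_{i\ell}-\Theta_{(i-1)\ell}$ and $H'_i=\Theta'_{i\ell}-\Theta'_{(i-1)\ell}$. Fix a constant $C_2$ such that $\mathrm{Var}(H_i)\leq C_2^2\ell$, and set
\[X_i=\frac{H_i-\bE[H_i]}{C_2\sqrt\ell},\qquad X_i'=\frac{H_i'-\bE[H_i]}{C_2\sqrt\ell}.\]

\noi\textbf{Step (2).} \emph{There is $c_1>0$ such that for all $i$ and all $\chi\in C^2(\bbR)$,}
\begin{equation}\label{gap}
\bE[\cos X_i]-\bE[\cos X_i']\geq c_1\eps\qquad\text{and}\qquad\big|\bE[\chi(X_i)]-\bE[\chi(X_i')]\big|\leq C\eps\|\chi''\|_\infty.
\end{equation}

\noi\emph{Proof.} By (\ref{sub}), $X_i'$ has the law of $X_i+\eta$, where
\[\eta=\frac{\eps}{C_2\sqrt\ell}\sum_{1\leq u\leq H_i/\eps}(W_u-1).\]
Given $H_i$, the variable $\eta$ is centered with variance $\eps\mathtt vH_i/(C_2^2\ell)$. Moreover $\bE|\eta|^3\leq C\eps^{3/2}$, since $\bE[H_i^2]\leq C\ell^2$. Taylor's formula gives the second bound, as well as
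\[\bE[\cos X_i]-\bE[\cos X_i']\geq\frac{\eps\mathtt v}{2C_2^2\ell}\,\bE[H_i\cos X_i]-C\eps^{3/2}.\]
Since $\bE[X_i^2]\leq1$, we have $\bE[\cos X_i]\geq\frac12$. Hence $\bE[H_i\cos X_i]\geq\frac12\ell-C_2\sqrt\ell$. The first bound follows if $k_0$ is large. \finstep

For an integer $N\geq1$ we set
\[Q=\sum_{1\leq i\leq N}\big(\cos X_i-\bE[\cos X_i]\big),\qquad Q'=\sum_{1\leq i\leq N}\big(\cos X'_i-\bE[\cos X_i]\big).\]

\noi\textbf{Step (3).} \emph{There are constants $c_2,N_0>0$ such that for $N_0\leq N\leq\eps^{-2}$,}
\[\bE\big[\arctan(Q/\sqrt N)\big]-\bE\big[\arctan(Q'/\sqrt N)\big]\geq c_2\eps\sqrt N.\]

\noi\emph{Proof.} Only the marginal laws matter here, so we take $X$ and $X'$ independent. We replace the $X_i$ by the $X_i'$ one at a time. At the $i$-th replacement, let $\Sigma$ be the sum of the other $N-1$ terms, divided by $\sqrt N$. By (\ref{gap}), $\bE[\Sigma^2]\leq1+C\eps^2N\leq C$. Thus $\bE[(1+\Sigma^2)^{-1}]\geq c$ by Jensen's inequality. Given $\Sigma$, we write
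\[\arctan\Big(\Sigma+\frac{\cos x-\bE[\cos X_i]}{\sqrt N}\Big)=\frac{\cos x}{(1+\Sigma^2)\sqrt N}+\chi(x).\]
Differentiating twice shows that $\|\chi''\|_\infty\leq C/N$. By (\ref{gap}), the replacement decreases the expectation by at least $c\eps/\sqrt N-C\eps/N$. It remains to sum over $i$. \finstep

By Chernoff's bound, there is a constant $C_3$ such that $\bP(\Theta'_{N\ell+1}>C_3N\ell)\leq e^{-N\ell}$. From now on we assume $C_3N\ell\leq\eps n$. We fix any coupling of $Y$ and $B$, and we set $\Omega_2=\{\Delta_n\leq r,\ \Theta'_{N\ell+1}\leq\eps n\}$. Then
\begin{equation}\label{om}
\bP(\Delta_n\leq r)\leq\bP(\Omega_2)+e^{-N\ell}.
\end{equation}

\noi\textbf{Step (4).} \emph{On $\Omega_2$ we have $|Q-Q'|\leq\Xi$, where $\Xi$ is a sum of $N$ independent $[0,4]$-valued variables and $\bE[\Xi]\leq CN/\sqrt\ell$.}

\noi\emph{Proof.} By Step (1), on $\Omega_2$ we have $\Theta'_{x-1}\leq\Theta_x\leq\Theta'_{x+1}$ for $1\leq x\leq N\ell$. Hence $|\Theta_x-\Theta'_x|\leq\Theta'_{x+1}-\Theta'_{x-1}$. We can therefore take
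\[\Xi=2\sum_{1\leq i\leq N}\min\Big(2,\ \frac{\Theta'_{i\ell+1}-\Theta'_{i\ell-1}}{C_2\sqrt\ell}\Big).\]
The terms are independent because they involve disjoint increments of $\Theta'$. \finstep

We now take $\ell=\lceil C_4\eps^{-2}\rceil$, where the constant $C_4\geq 1$ is so large that $\bE[\Xi]\leq\frac14\min(c_1,c_2)\,\eps N$. We set $N_*=\lfloor\eps n/(C_3\ell)\rfloor$. If the constant in the assumption $n\geq Cr^{3d_w}$ is large enough, then $N_*\geq N_0$ and $N_*\asymp n\eps^3$.

\smallskip
\noi\textbf{Proof of $(ii)$.} Take $N=N_*$. We have $\bE[Q]=0$, and $\bE[Q']\leq-c_1\eps N$ by (\ref{gap}). On $\Omega_2$, one of the three variables $-Q$, $Q'-\bE[Q']$ and $\Xi-\bE[\Xi]$ is therefore at least $c_1\eps N/4$. Each is a centered sum of $N$ bounded independent variables. Hoeffding's inequality gives $\bP(\Omega_2)\leq3e^{-c\eps^2N}$. Since $\eps^2N\asymp n\eps^5$, we get $(ii)$ from (\ref{om}).

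\smallskip
\noi\textbf{Proof of the lower bound in $(i)$.} Take $N=\min(N_*,\eps^{-2})$, which is at least $N_0$ if $k_0$ is large. The function $\arctan$ is $1$-Lipschitz and its oscillation is $\pi$. By Steps (3) and (4),
\[c_2\eps\sqrt N\leq\pi\,\bP(\Omega_2^c)+\bE[\Xi]/\sqrt N.\]
Thus $\bP(\Omega_2^c)\geq c_2\eps\sqrt N/(2\pi)$. If $k_0$ is large, then $e^{-N\ell}\leq e^{-1/\eps^2}$ is less than half of this bound. By (\ref{om}), $\bP(\Delta_n>r)\geq c\min(1,\sqrt{n\eps^5})$.

\smallskip
The last assertion of the theorem follows from $(i)$ and $(ii)$ by taking for $r$ a large and a small multiple of $n^\gamma$. This completes the proof of Theorem \ref{main}. \fin

\subsection{Proofs of Theorems \ref{as} and \ref{prok}}\label{assec}

\noi\textbf{Proof of Theorem \ref{as} $(ii)$.} We apply Theorem \ref{main} $(ii)$ with $n=2^j$ and $r=(c'2^j/\log j)^\gamma$. If $c'$ is small, the bounds on $\bP(\Delta_n\leq r)$ are summable in $j$. We conclude by the Borel--Cantelli lemma and the monotonicity of $\Delta_n$. \fin

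\noi\textbf{Proof of Theorem \ref{as} $(i)$.} For $k\geq1$, set $m_k=\lceil\tau^{4k}k^{-3}\rceil\geq\tau^{2k}$. We cut each path into successive \emph{stages}. Stage $k$ starts in $V_k$ and consists of $n_k$ crossings of level $k$, where $n_k$ is the first index, at least $m_k$, at which the skeleton is in $V_{k+1}$. From a point of $V_k\setminus V_{k+1}$ the skeleton enters $V_{k+1}$ in one step with probability $1/d$. So $n_k-m_k$ has a uniform geometric tail.

By the strong Markov property, the sequence of the skeletons of all stages has the same law for $Y$ and for $B$. Given this sequence, the crossing times are independent. We use the same skeletons for both processes. For the crossing times of stage $k$, we use the first $n_k$ steps of a pair $(S^k,T^k)$ given by Proposition \ref{clock} with $m=2m_k$, multiplied by $\tau^k$. These pairs are independent of each other and of the skeletons.

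Property (\ref{inter}) fails at stage $k$ with probability $O(k^{-3/2})$. By the Borel--Cantelli lemma, a.s.\ for all large $k$ it holds, and moreover
\[n_k+4\leq2m_k,\qquad T^k_{m_k}\geq\tfrac12m_k,\qquad T^k_{n_k+4}-T^k_{n_k-4}\leq k^{1/4}.\]
Then $|S^k_{n_k}-T^k_{n_k}|\leq k^{1/4}$. So, for large $k$, the times at which $Y$ and $B$ start stage $k$ differ by at most $Ck^{1/4}\tau^k$.

Let $t$ belong to stage $k$ of $Y$. Let $t'$ be the time at which $B$ has spent the same amount of time in its own stage $k$, or the end of that stage if it comes first. The argument for (\ref{six}) gives
\begin{equation}\label{lag}
|Y_t-B_{t'}|\leq6\cdot2^k\qquad\text{and}\qquad|t-t'|\leq C_5k^{1/4}\tau^k.
\end{equation}

We next bound $|B_t-B_{t'}|$. Since $f(s)\leq s^2$ on $[0,1]$, (\ref{sub}) gives $\bE[e^{-\tau^iW}]=f^{\circ i}(\bE[e^{-W}])\leq e^{-c2^i}$. Choose $i$ with $\tau^i\asymp k^{3/4}$. By Markov's inequality, for every integer $J\geq1$,
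\[\bP\big(W_1+\dots+W_J\leq C_5k^{1/4}\big)\leq\exp\big(Ck-cJk^{3/(4d_w)}\big).\]
This is at most $\tau^{-7k}$ for $J=J_k:=\lceil C_6k^{1-3/(4d_w)}\rceil$, if $C_6$ is large. Consider all the $k$-crossings of $B$ since time $0$. By the Borel--Cantelli lemma, a.s.\ for large $k$, any $J_k$ consecutive ones that start among the first $\tau^{6k}$ last more than $C_5k^{1/4}\tau^k$ in total. By time $t'$, at most $n_1+\dots+n_k\leq\tau^{5k}$ of them are completed. So fewer than $J_k$ complete $k$-crossings lie between $t$ and $t'$. With (\ref{lag}), we get $|Y_t-B_t|\leq CJ_k2^k$.

Finally, stage $k-1$ is over at time $t$, so $t\geq c\tau^{5k}k^{-3}$. Thus $2^k\leq C(tk^3)^\gamma$ and $k\leq C\log t$. Since $3\gamma<3/(4d_w)$, we obtain $|Y_t-B_t|=o(t^\gamma\log t)$. \fin

\noi\textbf{Proof of Theorem \ref{prok}.} By Strassen's theorem \cite{St65}, the Prokhorov distance between two laws on a Polish space is the infimum of the $\alpha>0$ for which some coupling has an error larger than $\alpha$ with probability at most $\alpha$. By the scaling property of $B$, the distance under study is thus $\inf\{\alpha:\Pi(n,\alpha2^q)\leq\alpha\}$.

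Fix $x>0$ and take $\alpha=x\,n^{-4/(5d_w+2)}$ and $r=\alpha2^q$. Then $r^{d_w}=\alpha^{d_w}n\to\infty$. Moreover, since $d_w>2$,
\[r^{3d_w}/n=x^{3d_w}\,n^{(4-2d_w)/(5d_w+2)}\longrightarrow0.\]
So Theorem \ref{main} $(i)$ applies for large $q$, and it gives
\[\Pi(n,r)\asymp n^{-2}\alpha^{-5d_w/2}=x^{-1-5d_w/2}\,\alpha.\]
This is smaller than $\alpha$ if $x$ is a large constant, and larger than $\alpha$ if $x$ is a small constant. Since $\Pi(n,r)$ is nonincreasing in $r$, the theorem follows. \fin

\end{document}
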